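\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Bounded sequences of Moishezon fibers]{Bounded sequences of Moishezon fibers and bimeromorphic embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:\X\to\Delta$ be a holomorphic family of compact complex manifolds over a disk. By theorems of Rao--Tsai and Rao, all fibers are Moishezon as soon as uncountably many are. We show that one convergent sequence of fibers suffices, provided that they carry big line bundles of bounded degree, and that either the volumes are bounded away from zero or the fibers are not uniruled. Nothing is assumed about the limit fiber. The total space then carries a line bundle which is big on every fiber, and embeds bimeromorphically in $\mathbb P^N\times\Delta$. We also treat bases of any dimension. The proof rests on an explicit lower bound for $h^0(X,K_X+L)$, valid for every big line bundle on a compact complex manifold.
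\end{abstract}
\maketitle

\section{Introduction}

The deformation limit problem leads one to ask how many Moishezon fibers force all fibers of a family to be Moishezon. A \emph{holomorphic family} here is a proper holomorphic submersion $\pi:\X\to S$ onto a connected complex manifold, with connected fibers $X_s$ of dimension $n\ge2$. The base is an open disk $\Delta\subset\C$ unless stated otherwise. A compact complex manifold $X$ is \emph{Moishezon} exactly when it carries a \emph{big} line bundle $L$, that is, one with
$$\vol(L):=\limsup_{m\to\infty}\frac{n!}{m^n}h^0(X,mL)>0.$$

\begin{thm}[{Rao--Tsai \cite[Theorem 1.4]{RT}, Rao \cite[Theorem 1.5]{Ra}}]\label{known}
If uncountably many fibers of $\pi:\X\to\Delta$ are Moishezon, then all fibers are Moishezon.
\end{thm}

Rao and Tsai obtained this conclusion, together with a bimeromorphic embedding of the family, near any $t_0$ such that
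\begin{enumerate}[(a)]
\item $h^{0,1}(X_t)$ is constant near $t_0$, or
\item $X_{t_0}$ has a \emph{strongly Gauduchon} metric, i.e., a Hermitian metric $\gamma$ with $\partial\gamma^{n-1}$ $\bar\partial$-exact.
\end{enumerate}
These conditions go back to Popovici \cite{P13} and were also used by Barlet \cite{Ba}. Popovici \cite{P10,P19} proposed proofs without them when all $X_t$ with $t\ne t_0$ are Moishezon; see also \cite{Ko}. The unconditional statement above is Rao's.

Uncountability serves two purposes. It fixes the Chern class of a big line bundle, and it fixes a power of that bundle with many sections. Some control of the class is indispensable (Example \ref{tori}). This leaves:

\begin{quest}\label{question}
Suppose that one class in $H^2(\X,\Z)$ is the Chern class of a big line bundle on $X_t$ for infinitely many $t$ in a compact subset of $\Delta$. Is every fiber Moishezon?
\end{quest}

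One cannot reduce this to Theorem \ref{known} by openness, since Moishezon threefolds with $h^{0,2}=0$ can have non-Moishezon small deformations \cite{Ca,LP}.

Fix a smooth family $\g_t$ of Gauduchon metrics. For a line bundle $L$ on $X_t$ with any smooth metric $h$, put $\deg L=\int_{X_t}c_1(L,h)\wedge\g_t^{n-1}$. Our main theorem is the following.

\begin{thm}\label{main}
Let $B$ be an infinite, relatively compact subset of $\Delta$, and let $L_t$ be a big line bundle on $X_t$ for each $t\in B$. Assume that
\begin{enumerate}
\item[\rm(D)] $\sup_{t\in B}\deg L_t<\infty$;
\item[\rm(V)] either $v:=\inf_{t\in B}\vol(L_t)>0$, or no $X_t$ with $t\in B$ is uniruled.
\end{enumerate}
Then:
\begin{enumerate}[$(i)$]
\item $X_t$ is Moishezon for every $t\in\Delta$.
\item Some line bundle $L$ on $\X$ is big on every fiber. If $v>0$, one can arrange that $\vol(L|_{X_t})\ge v$ for all $t\in\Delta$ and $c_1(L|_{X_t})=c_1(L_t)$ for infinitely many $t\in B$.
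\item There is a bimeromorphic map over $\Delta$ from $\X$ to a subvariety $\mathcal Y\subset\mathbb P^N\times\Delta$. It induces bimeromorphic maps $X_t\dashrightarrow Y_t$ for $t$ outside a discrete set.
\end{enumerate}
\end{thm}

By the pigeonhole principle, any uncountable set of Moishezon fibers contains such a $B$ with $v>0$. So Theorem \ref{main} contains Theorem \ref{known}, and the existence of $B$ is necessary as well as sufficient. For a fixed class, (D) is often automatic.

\begin{thm}\label{fixed}
In Theorem \ref{main}, condition {\rm(D)} may be replaced by the following. The classes $c_1(L_t)$, $t\in B$, coincide, and at some accumulation point $t_0$ of $B$ one has {\rm(a)}, {\rm(b)}, or one of:
\begin{enumerate}
\item[\rm(c)] the limit values of $(t-t_0)/|t-t_0|$, as $B\ni t\to t_0$, contain a closed half-circle;
\item[\rm(d)] $\liminf_{B\ni t\to t_0}|t-t_0|\deg L_t=0$.
\end{enumerate}
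\end{thm}

Thus, for non-uniruled fibers, Question \ref{question} has a positive answer under either hypothesis of \cite{RT} at an accumulation point, and also whenever $B$ is somewhere dense. We do not settle the question in full. Along any sequence of distinct points $t_i\to t_0$ in a counterexample, either almost all fibers are uniruled and the volumes tend to $0$, or all of (a)--(d) fail at $t_0$.

For an arbitrary base $S$, a class $c\in H^2(\X,\Z)$ and $v>0$, let $S(c,v)$ be the set of $s$ such that $X_s$ has a line bundle of volume at least $v$ with real Chern class $c|_{X_s}$. Write $\deg_s c$ for the degree of that bundle.

\begin{thm}\label{base}
The set $S(c,v)$ is a locally closed analytic subset of $S$, and it equals $S$ if it has an interior point. If $s_i\in S(c,v)$ converge to a point of $S\setminus S(c,v)$, then $\deg_{s_i}c\to\infty$.

Consequently, Theorem \ref{main}$(i)$ holds over $S$ for any $B$ satisfying {\rm(D)} and {\rm(V)} whose germ at some point lies in no proper analytic germ.
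\end{thm}

Upper semi-continuity of the volume was proved by Boucksom \cite{Bo} for K\"ahler families in the ordinary topology, and by Jiao \cite{Ji} for projective families in the Zariski topology. In our situation the general fiber is not known in advance to be K\"ahler or algebraic. We use instead a uniform estimate for adjoint sections, Theorem \ref{adjoint}, which turns the asymptotic condition $\vol(L)\ge v$ into an intersection of closed analytic conditions. For non-uniruled fibers, a volume bound comes from Birkar's effective birationality theorem \cite{Bi}. As in \cite{RT}, we then construct a line bundle on the total space. The obstruction to doing so is handled by a refinement of Rao's mass formula \cite{Ra}.

\begin{notation}
Line bundles are holomorphic and written additively. We put $\X_V=\pi^{-1}(V)$. Over a disk, $H^*(\X,\Z)$ is identified with $H^*(X_t,\Z)$ by restriction.
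\end{notation}

\section{Preliminaries}

\subsection{Moishezon manifolds}
A Moishezon manifold $X$ has a modification $\mu:Y\to X$ with $Y$ smooth and projective, and is \emph{uniruled} if $Y$ is. For a line bundle $M$ and an integer $a\ge0$,
\begin{equation}\label{bir}
H^0(Y,aK_Y+\mu^*M)=H^0(X,aK_X+M).
\end{equation}
By numerical invariance on $Y$ \cite[Proposition 2.2.41]{La}, $\vol(M)$ depends only on the real Chern class of $M$. Moreover, $X$ satisfies the $\partial\bar\partial$-lemma \cite{DGMS}. Hence $\deg M$ also depends only on that class, and Hodge numbers are constant near a Moishezon fiber.

\subsection{Gauduchon metrics and multiplicities}
A Hermitian metric $\g$ is \emph{Gauduchon} if $\partial\bar\partial\g^{n-1}=0$. Each conformal class contains one, unique up to scale and depending smoothly on parameters; see \cite[\S3]{P13}. So any Gauduchon metric on one fiber belongs to a smooth family of them. By the Poincar\'e--Lelong formula,
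\begin{equation}\label{mass}
\deg M=\frac1k\int_D\g^{n-1}\qquad\text{for }D\in|kM|.
\end{equation}
In particular, (D) does not depend on the choice of metrics. Define
$$w(M)=\sup\{\tfrac1k\mult_xD:\ k\ge1,\ D\in|kM|,\ x\in X\},$$
with $\sup\emptyset=0$. Then $w(mM)=m\,w(M)$ for $m\ge1$.

\begin{lemma}\label{lelong}
For each compact $K\subset S$ there is $C>0$ such that $w(M)\le C|\deg M|$ for all $s\in K$ and all line bundles $M$ on $X_s$.
\end{lemma}
\begin{proof}
Every point of $\pi^{-1}(K)$ is the center of a coordinate ball of fixed radius in its fiber, on which $\g_s$ is uniformly comparable with the Euclidean metric. Lelong's inequality bounds $\mult_xD$ by a constant times the mass of $D$ in this ball. Now use \eqref{mass}.
\end{proof}

The next lemma is a form of Siegel's.

\begin{lemma}\label{siegel}
If $X$ is not Moishezon, then $h^0(X,M)\le(w(M)+1)^{n-1}$ for every line bundle $M$.
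\end{lemma}
\begin{proof}
Let $\sigma_0,\dots,\sigma_N$ be a basis of $H^0(X,M)$. The maximal rank $r$ of the map $(\sigma_j/\sigma_0)_j$ is less than $n$. Near a point of maximal rank, all $\sigma_j/\sigma_0$ are functions of $r$ suitable coordinates. A section $\sigma$ is therefore determined by the Taylor coefficients of $\sigma/\sigma_0$ of degree at most $w(M)$ in these coordinates.
\end{proof}

\subsection{Direct image sheaves}\label{direct}
We use Grauert's theorems \cite[Chapter 10]{GR}. For a line bundle $M$ on $\X$, the sheaves $R^q\pi_*M$ are coherent and the sets $\{s:h^q(X_s,M|_{X_s})\ge d\}$ are closed analytic. Where $h^q(X_s,M|_{X_s})$ is constant, $R^q\pi_*M$ is a vector bundle with fibers $H^q(X_s,M|_{X_s})$.

A class $c\in H^2(\X,\Z)$ defines a section $o(c)$ of $R^2\pi_*\cO_\X$. For Stein open $V\subset S$, the Leray spectral sequence gives $H^2(\X_V,\cO)=\Gamma(V,R^2\pi_*\cO_\X)$. So by the exponential sequence, $c|_{\X_V}$ is the Chern class of a line bundle if and only if $o(c)|_V=0$. Over a disk, $R^2\pi_*\cO_\X$ is torsion free if and only if $h^{0,1}(X_t)$ is constant \cite[Proposition 4.12]{RT}.

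\section{Sequences of Moishezon fibers: global line bundle}

We begin with the case in which a line bundle on the total space is given.

\begin{thm}\label{usc}
Let $\pi:\X\to S$ be a holomorphic family, $L$ a line bundle on $\X$, and $v>0$. Then $\{s\in S:\vol(L|_{X_s})\ge v\}$ is a closed analytic subset of $S$.
\end{thm}

\subsection{A lower bound for adjoint sections}

\begin{thm}\label{adjoint}
Every big line bundle $L$ on a compact complex manifold $X$ of dimension $n$ satisfies
$$n!\,h^0(X,K_X+L)\ \ge\ \vol(L)-n^2\,w(L)^{n-1}.$$
\end{thm}

The proof degenerates sections to their leading monomials, an idea used for Seshadri constants by Ito \cite{It} and for K\"ahler embeddings by Witt Nystr\"om \cite{WN}. We combine it with:

\begin{thm}[Ohsawa--Takegoshi \cite{OT}]\label{OT}
Let $W$ be a Stein manifold, $\tau$ a holomorphic submersion from $W$ to the unit disk $\mathbb D$, and $\Phi$ a plurisubharmonic function on $W$. Let $g$ be a holomorphic top form on $W_0=\tau^{-1}(0)$ with $\int_{W_0}|g|^2e^{-\Phi}<\infty$. Then there is a holomorphic top form $G$ on $W$ with $G=g\wedge d\tau$ along $W_0$ and $\int_W|G|^2e^{-\Phi}<\infty$.
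\end{thm}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Take a projective model $\mu:Y\to X$ and a point $x\in Y$ at which $\mu$ is a local isomorphism. Choose an affine neighborhood $U$ of $x$, a trivialization of $\mu^*L$ on $U$, and an \'etale map $z:U\to\C^n$ with $z^{-1}(0)=\{x\}$.

Order exponents first by total degree and then lexicographically. For $0\ne\sigma\in H^0(Y,k\mu^*L)$, let $\nu(\sigma)$ be the least exponent in its Taylor series at $x$. The closed convex hull $P$ of all $\nu(\sigma)/k$ satisfies
\begin{equation}\label{body}
P\subset\Big\{y\in\mathbb R^n:y_i\ge0,\ \sum y_i\le w(L)\Big\},\qquad |P|=\frac{\vol(L)}{n!},
\end{equation}
where $|P|$ is its Lebesgue measure. The equality is \cite[Theorem A]{LM} on the blow-up of $x$: after the unimodular change $\alpha\mapsto(|\alpha|,\alpha_1,\dots,\alpha_{n-1})$, $\nu$ is the valuation of a flag in the exceptional divisor. Let $A$ be the set of lattice points in the interior of $P$.

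\smallskip\noindent
\textbf{Step (I). $h^0(X,K_X+L)\ge\#A$.}
Assume $A\ne\emptyset$. There are $k$ and finitely many $\sigma_j\in H^0(Y,k\mu^*L)$ such that, with $\nu_j=\nu(\sigma_j)$, the set $A$ lies in the interior of the convex hull of the $\nu_j/k$. Normalize the coefficient of $z^{\nu_j}$ in $\sigma_j$ to be $1$.

Choose an integer $R>\max_j|\nu_j|$ and put $q_i=R^n+R^{n-i}$. Then
\begin{equation}\label{weights}
q\cdot\beta>q\cdot\nu_j\quad\text{for every exponent $\beta$ following $\nu_j$.}
\end{equation}
Indeed, if $|\beta|>|\nu_j|$, then $q\cdot\beta\ge R^n(|\nu_j|+1)>q\cdot\nu_j$. If $|\beta|=|\nu_j|$, compare expansions in base $R$.

Consider
$$W=\{(p,\zeta,\tau)\in U\times\C^n\times\mathbb D:\ z_i(p)=\tau^{q_i}\zeta_i\text{ for all }i\}.$$
This is a Stein manifold on which $(\zeta,\tau)$ are local coordinates, since $z$ is \'etale. Its fiber $W_\tau$ is isomorphic to $U$ for $\tau\ne0$, and $W_0=\{x\}\times\C^n$. By \eqref{weights}, $F_j=\tau^{-q\cdot\nu_j}\sigma_j(p)$ is holomorphic on $W$ and equals $\zeta^{\nu_j}$ on $W_0$. Put $\Phi=\frac1k\log\sum_j|F_j|^2$.

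Let $a\in A$. All $a_i\ge1$, so $\zeta^{a-\mathbf1}$ is holomorphic, where $\mathbf1=(1,\dots,1)$. With $y_i=\log|\zeta_i|^2$ we get
$$\int_{\C^n}|\zeta^{a-\mathbf1}|^2e^{-\Phi}\le\pi^n\int_{\mathbb R^n}\exp\Big(a\cdot y-\max_j\frac{\nu_j\cdot y}{k}\Big)dy<\infty,$$
because the exponent is at most $-\varepsilon|y|$ for some $\varepsilon>0$. Theorem \ref{OT} gives a holomorphic function $G_a$ on $W$ extending $\zeta^{a-\mathbf1}$, such that $G_a\,d\zeta\wedge d\tau$ is square integrable with weight $e^{-\Phi}$.

By Fubini's theorem, for almost every $\tau\neq0$ all the forms $\eta_a=G_a|_{W_\tau}\,dz$ on $U$ satisfy
$$\int_U|\eta_a|^2\Big(\sum_j|\sigma_j|^2\Big)^{-1/k}<\infty.$$
The $\sigma_j$ are bounded for a smooth metric on $k\mu^*L$. So $\eta_a$ is a square integrable section of $K_Y+\mu^*L$ over $U$, and it extends holomorphically to $Y$. For small $\tau$ the $\eta_a$ are linearly independent, because the $G_a|_{W_0}$ are distinct monomials. Now apply \eqref{bir}.

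\smallskip\noindent
\textbf{Step (II). Counting lattice points.}
Let $P_0$ be the interior of $P$, and define convex sets $P_i=P_{i-1}\cap(P_{i-1}-e_i)$ for $1\le i\le n$. Passing from $P_{i-1}$ to $P_i$ removes length at most $1$ from each line parallel to $e_i$. By \eqref{body},
$$|P_i|\ge|P_{i-1}|-\frac{w(L)^{n-1}}{(n-1)!}.$$
If $y\in P_n$, then $y+[0,1]^n\subset P_0$, so the coordinatewise round-up of $y$ lies in $A$. Hence
$$\#A\ge|P_n|\ge\frac{\vol(L)}{n!}-\frac{n\,w(L)^{n-1}}{(n-1)!}.$$
Together with Step (I), this proves the theorem.
\end{proof}

\subsection{Upper semi-continuity of the volume}

\begin{prop}\label{criterion}
Let $L$ be a line bundle on a compact complex manifold $X$, and let $v,w>0$. If
\begin{equation}\label{test}
n!\,h^0(X,K_X+mL)\ge vm^n-n^2(mw)^{n-1}\quad\text{for all }m\ge1,
\end{equation}
then $\vol(L)\ge v$. Conversely, \eqref{test} holds if $\vol(L)\ge v$ and $w(L)\le w$.
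\end{prop}
\begin{proof}
The converse is Theorem \ref{adjoint} for $mL$. Assume \eqref{test}. Lemma \ref{lelong} gives $w(K_X+mL)=O(m)$, so $X$ is Moishezon by Lemma \ref{siegel}. On a projective model $Y$, choose a smooth very ample divisor $H$ with $H-K_Y$ effective. Restriction to $H$ gives
$$h^0(Y,K_Y+m\mu^*L)\le h^0(Y,H+m\mu^*L)\le h^0(Y,m\mu^*L)+O(m^{n-1}).$$
By \eqref{bir}, $\vol(L)\ge v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{usc}]
The function $s\mapsto\deg(L|_{X_s})$ is continuous. So on a relatively compact open subset of $S$, Lemma \ref{lelong} gives a common bound $w(L|_{X_s})\le w$. There, by Proposition \ref{criterion}, our set is defined by the inequalities \eqref{test}. Each of them defines a closed analytic subset, and any intersection of closed analytic subsets is analytic.
\end{proof}

\section{Proof of Main Theorem \ref{main}}

\subsection{Volume bound for non-uniruled fibers}

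\begin{thm}[{Birkar \cite[Theorem 1.1]{Bi}}]\label{birkar}
Given $n$ and $\epsilon>0$, there is $m$ with the following property. If $Z$ is a projective $\epsilon$-lc variety of dimension $n$, and $N$ is a nef and big integral Weil divisor on $Z$ with $N-K_Z$ pseudo-effective, then $|mN|$ defines a birational map.
\end{thm}

Our line bundles need not be nef. The bound on multiplicities lets us reach a nef divisor through the minimal model program.

\begin{prop}\label{gap}
There is $v_n>0$, depending only on $n$, with the following property. If $L$ is a big line bundle on a non-uniruled Moishezon manifold $X$ of dimension $n$, then $\vol(kK_X+L)\ge v_n$ for every positive integer $k\ge2w(L)$.
\end{prop}
\begin{proof}
Choose an effective $\Q$-divisor $D\sim_\Q\frac1kL$. Its multiplicity is at most $\frac12$ everywhere, so $(X,2D)$ is log canonical by Skoda's lemma (cf. \cite[Proposition 9.5.13]{La}). Take a log resolution $\mu:Y\to X$ of $D$ with $Y$ projective, and write
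$$K_Y+\Gamma=\mu^*(K_X+D)+F,$$
where $\Gamma$ is the strict transform of $D$ and $F$ is exceptional. An exceptional divisor has log discrepancy $a\ge2$ with respect to $X$, and its coefficient in $\mu^*D$ is at most $a/2$. Its coefficient in $F$ is thus at least $a/2-1$. So $F\ge0$.

The pair $(Y,\Gamma)$ is $\frac12$-lc, since $\Gamma$ has simple normal crossings and coefficients at most $\frac12$. As $Y$ is not uniruled, $K_Y$ is pseudo-effective \cite{BDPP}. Hence $K_Y+\mu^*D$ is big. By \eqref{bir}, so are $K_X+D$ and $K_Y+\Gamma$.

A projective klt pair with big log canonical divisor has a good minimal model \cite{BCHM}. Let $\phi:(Y,\Gamma)\dashrightarrow(Z,\Gamma_Z)$ be one. Then $Z$ is $\Q$-factorial and $\frac12$-lc, the divisor $K_Z+\Gamma_Z$ is semiample and big, and its divisible multiples have the same sections as those of $K_Y+\Gamma$. Since $F$ lies in the stable base locus of $K_Y+\Gamma$, we have $\phi_*F=0$.

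Let $N$ be the image under $\phi_*$ of an integral divisor representing $\mu^*(kK_X+L)$. Then $N\sim_\Q k(K_Z+\Gamma_Z)$ is nef and big, and
$$N-K_Z\sim_\Q(k-1)(K_Z+\Gamma_Z)+\Gamma_Z$$
is pseudo-effective. Theorem \ref{birkar} with $\epsilon=\frac12$ gives $\vol(kK_X+L)=\vol(N)\ge m^{-n}=:v_n$.
\end{proof}

\subsection{Existence of line bundle over total space}
Fix $c\in H^2(\X,\Z)$ over the disk $\Delta$. Let $B_c=\bigcup_{v>0}\Delta(c,v)$ be the set where $c$ is big, and let $\Sigma(c)$ be the set where the germ of $o(c)$ is nonzero.

\begin{lemma}\label{torsion}
If $B_c$ has an accumulation point in $\Delta$, then $o(c)$ is a section of the torsion subsheaf of $R^2\pi_*\cO_\X$. In particular, $\Sigma(c)$ is closed and discrete.
\end{lemma}
\begin{proof}
The quotient of $R^2\pi_*\cO_\X$ by its torsion is a vector bundle on $\Delta$. Its fiber is $H^2(X_t,\cO)$ outside a closed discrete set. The image of $o(c)$ vanishes at every point of $B_c$ outside that set, hence identically.
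\end{proof}

The use of a primitive of $t^jo(c)$ to compute degrees is due to Rao \cite{Ra}, who exploits positivity on whole circles around the origin. We have only a sequence at our disposal. The additional point is that for the \emph{least} $j$, the leading term is a nonzero Bott--Chern class in every direction.

\begin{prop}\label{pole}
Suppose that $t_0\in\Sigma(c)$ is an accumulation point of $B_c$, and translate $t_0$ to $0$. Then there are $j\ge1$ and $\kappa\in\C$ such that
\begin{equation}\label{growth}
\lim_{i\to\infty}|t_i|^j\deg_{t_i}c=\operatorname{Re}(\kappa\,\xi^{-j})>0
\end{equation}
whenever $t_i\in B_c\setminus\{0\}$, $t_i\to0$ and $t_i/|t_i|\to\xi$. Moreover, each of {\rm(a)}--{\rm(d)} fails for $B_c$ at $t_0$.
\end{prop}
\begin{proof}
Work over a disk $V$ about $0$ with $V\cap\Sigma(c)=\{0\}$. By Lemma \ref{torsion}, there is a least $j\ge1$ with $t^jo(c)=0$ on $V$. Represent $c$ by a real closed $2$-form $\theta$. Then
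$$t^j\theta^{0,2}=\bar\partial\alpha$$
for a smooth $(0,1)$-form $\alpha$ on $\X_V$. Write $\alpha_t=\alpha|_{X_t}$, so that $\bar\partial\alpha_0=0$.

\smallskip\noindent
\textbf{Step (I). The class $[\alpha_0]\in H^1(X_0,\cO)$ does not come from $H^1(X_0,\C)$.}
Let $\delta:H^1(X_0,\cO)\to H^2(\X_V,\cO)$ be the connecting map of
$$0\to\cO_{\X_V}\xrightarrow{\,t\,}\cO_{\X_V}\to\cO_{X_0}\to0.$$
On a Stein cover of $\X_V$, solve successively
$$t^{j-1}\theta^{0,2}=\bar\partial\beta_a,\qquad\alpha-t\beta_a=\bar\partial u_a,\qquad\beta_a-\beta_b=\bar\partial u_{ab}.$$
The cochain $u_a-u_b+tu_{ab}$ is holomorphic. Up to signs, its restriction to $X_0$ represents $[\alpha_0]$, and its coboundary is $t$ times a cocycle representing $t^{j-1}o(c)$. So $\delta[\alpha_0]=\pm t^{j-1}o(c)\ne0$. On the other hand, $\delta$ kills the image of $H^1(X_0,\C)=H^1(\X_V,\C)$, because such classes extend to $\X_V$.

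\smallskip\noindent
\textbf{Step (II). A nonzero Bott--Chern class.}
For $\lambda\in\C^*$, put
$$\eta_\lambda=-d(\lambda\alpha_0+\overline{\lambda\alpha_0})=-2\operatorname{Re}(\lambda\,\partial\alpha_0),$$
a real closed $(1,1)$-form on $X_0$. If $\eta_\lambda=\sqrt{-1}\,\partial\bar\partial u$ with $u$ real, then
$$\lambda\alpha_0+\overline{\lambda\alpha_0}+\tfrac{\sqrt{-1}}2(\bar\partial u-\partial u)$$
is a closed $1$-form whose $(0,1)$-part represents $\lambda[\alpha_0]$. This contradicts Step (I). So by duality between Bott--Chern and Aeppli cohomology \cite{Sc}, there is a real $(n-1,n-1)$-form $\Omega_\lambda$ with
\begin{equation}\label{dual}
\partial\bar\partial\Omega_\lambda=0,\qquad\int_{X_0}\eta_\lambda\wedge\Omega_\lambda>0.
\end{equation}

\smallskip\noindent
\textbf{Step (III). Positivity.}
For $t\ne0$, the real closed form
$$\theta_t=\theta|_{X_t}-d(t^{-j}\alpha_t+\overline{t^{-j}\alpha_t})$$
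has type $(1,1)$ and represents $c$. Let $t_i$ and $\xi$ be as in the statement, and put $\lambda=\xi^{-j}$. For any smooth family $\gamma_t$ of Gauduchon metrics,
\begin{equation}\label{limit}
|t_i|^j\int_{X_{t_i}}\theta_{t_i}\wedge\gamma_{t_i}^{n-1}\longrightarrow\int_{X_0}\eta_\lambda\wedge\gamma_0^{n-1}.
\end{equation}
By the $\partial\bar\partial$-lemma on $X_{t_i}$, the integral on the left is the degree of a big line bundle, so it is positive. Hence the right side is nonnegative for \emph{every} Gauduchon metric $\gamma_0$ on $X_0$.

For small $\varepsilon>0$, the form $\gamma_0^{n-1}-\varepsilon\Omega_\lambda$ is positive definite and $\partial\bar\partial$-closed. By Michelsohn's root extraction \cite{Mi}, it is the $(n-1)$-st power of another Gauduchon metric. In view of \eqref{dual}, we conclude that
\begin{equation}\label{strict}
\int_{X_0}\eta_\lambda\wedge\gamma_0^{n-1}>0\quad\text{for every Gauduchon metric }\gamma_0.
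\end{equation}
Taking $\gamma_t=\g_t$ in \eqref{limit} gives \eqref{growth}, with $\kappa=-2\int_{X_0}\partial\alpha_0\wedge\g_0^{n-1}$.

Now (d) fails since $j\ge1$. Condition (c) fails since $\operatorname{Re}(\kappa\xi^{-j})$ cannot be positive on a closed half-circle. Condition (a) fails since $R^2\pi_*\cO_\X$ has torsion at $0$. Finally, if $\partial\gamma_0^{n-1}$ were $\bar\partial$-exact, then Stokes' theorem and $\bar\partial\alpha_0=0$ would give
$$\int_{X_0}\partial\alpha_0\wedge\gamma_0^{n-1}=\int_{X_0}\alpha_0\wedge\partial\gamma_0^{n-1}=0,$$
contrary to \eqref{strict}. So (b) fails.
\end{proof}

\begin{prop}\label{global}
If $\Delta(c,v)$ has an accumulation point in $\Delta\setminus\Sigma(c)$, then $c=c_1(L)$ for a line bundle $L$ on $\X$, and $\Delta(c,v)=\Delta$.
\end{prop}
\begin{proof}
By Lemma \ref{torsion}, $V=\Delta\setminus\Sigma(c)$ is a connected Stein open set. By Subsection \ref{direct}, $c|_{\X_V}$ is the Chern class of a line bundle. So $\Delta(c,v)\cap V$ is closed analytic in $V$ by Theorem \ref{usc}. It has an accumulation point in $V$, and therefore equals $V$. Any point of $\Sigma(c)$ would now satisfy (c) for $B_c$, contradicting Proposition \ref{pole}. Thus $V=\Delta$.
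\end{proof}

\subsection{Moishezon fibers and bimeromorphic embedding}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that no $X_t$ with $t\in B$ is uniruled and that $v=0$. By (D) and Lemma \ref{lelong}, a single integer $k\ge1$ satisfies $k\ge2w(L_t)$ for all $t\in B$. The bundles $kK_{X_t}+L_t$ have bounded degree, and their volumes are at least $v_n$ by Proposition \ref{gap}. Replacing $L_t$ by them, we may assume $v>0$.

Let $\Psi$ be a closed $(2n-2)$-form on $\X$. For $t\in B$ and $D\in|mL_t|$, relative compactness of $B$ and \eqref{mass} give
$$\Big|\int_{X_t}c_1(L_t)\wedge\Psi\Big|=\frac1m\Big|\int_D\Psi\Big|\le C_\Psi\deg L_t.$$
By Poincar\'e duality, the classes $c_1(L_t)$ are bounded in $H^2(\X,\mathbb R)$. So they take finitely many values in $H^2(\X,\Z)$. After shrinking $B$ to an infinite subset, they all equal one class $c$.

Then $B\subset\Delta(c,v)$. An accumulation point $t_0$ of $B$ satisfies (d), so $t_0\notin\Sigma(c)$ by Proposition \ref{pole}. Proposition \ref{global} now gives $(i)$ and $(ii)$.

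Since all fibers are Moishezon, $h^{0,1}(X_t)$ is constant on $\Delta$. For a family with constant $h^{0,1}$ and uncountably many Moishezon fibers, assertion $(iii)$ is \cite[Theorem 4.16]{RT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $c$ be the common class. Proposition \ref{pole} shows that $t_0\notin\Sigma(c)$. So $c$ is the Chern class of a line bundle near $X_{t_0}$, and $\deg L_t$ is bounded for $t\in B$ near $t_0$. Apply Theorem \ref{main} to this part of $B$.
\end{proof}

\subsection{Bases of higher dimension}

\begin{proof}[Proof of Theorem \ref{base}]
\textbf{Step (I). Local analyticity.}
Let $s_0\in S(c,v)$. As $X_{s_0}$ is Moishezon, $h^{0,2}$ is constant on a neighborhood $U$ of $s_0$. There $o(c)$ is a section of a vector bundle, and its zero set $H$ contains $S(c,v)\cap U$.

Pull the family back by a resolution $\rho:\widetilde H\to H$. The new family has constant $h^{0,2}$, and its section $o(c)$ vanishes at every point. So $c$ is the Chern class of a line bundle locally over $\widetilde H$. By Theorem \ref{usc}, $\rho^{-1}(S(c,v))$ is closed analytic. By Remmert's proper mapping theorem, its image $S(c,v)\cap U$ is closed analytic in $U$.

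\smallskip\noindent
\textbf{Step (II). Limits with bounded degree.}
Let $s_i\to s_0$, and let $L_i$ be line bundles on $X_{s_i}$ of class $c$, volume at least $v$ and bounded degree. We show that $s_0\in S(c,v)$.

Choose $D_i\in|k_iL_i|$. The currents $T_i=[D_i]/k_i$ have bounded mass and are curvatures of singular metrics on $L_i$. Let $\mathbb B_r\subset\C^n$ be the ball of radius $r$. For a small ball $U\ni s_0$, take finitely many product charts $\mathbb B_4\times U$ of $\X_U$, indexed by $a$, whose subsets $\mathbb B_1\times U$ already cover $\X_U$.

Since the masses are bounded, the standard local solution of the $\partial\bar\partial$-equation gives plurisubharmonic potentials $u_{i,a}$ of $T_i$ which are bounded in $L^1(\mathbb B_3)$. Choose frames of $L_i$ over these balls with norms $e^{-u_{i,a}}$. For the resulting transition functions, $\log|g_{i,ab}|=u_{i,a}-u_{i,b}$ is pluriharmonic and bounded in $L^1$, hence locally uniformly bounded.

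After passing to a subsequence, the $g_{i,ab}$ converge to the cocycle of a line bundle $L_0$ on $X_{s_0}$, and the $u_{i,a}$ converge in $L^1_{\rm loc}$. Their limits define a singular metric on $L_0$ with curvature $\lim T_i$. So $L_0$ has real Chern class $c$.

Fix $m$, and give $H^0(X_{s_i},K_{X_{s_i}}+mL_i)$ the Hermitian norm
$$\|\sigma\|^2=\sum_a\int_{\mathbb B_2}|\sigma_a|^2.$$
Unit vectors are uniformly bounded on the balls $\mathbb B_1$. Through the transition functions, they are then uniformly bounded on compact subsets of the balls $\mathbb B_3$. By Montel's theorem, orthonormal systems subconverge to orthonormal systems on $X_{s_0}$. Therefore
$$h^0(X_{s_0},K_{X_{s_0}}+mL_0)\ge\limsup_i h^0(X_{s_i},K_{X_{s_i}}+mL_i).$$
By Lemma \ref{lelong} and Proposition \ref{criterion}, all $L_i$ satisfy \eqref{test} with a common $w$. Hence so does $L_0$, and $\vol(L_0)\ge v$.

\smallskip\noindent
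\textbf{Step (III). Propagation.}
Suppose that a coordinate ball in $S$ contains an interior point $s$ of $S(c,v)$. Proposition \ref{global} and Lemma \ref{torsion}, applied to the linear disks through $s$, show that $S(c,v)$ contains the whole ball. Since $S$ is connected, $S(c,v)=S$.

Finally, let $B$ satisfy (D) and (V), and suppose that its germ at $s_0$ lies in no proper analytic germ. Work over a small ball $U$ about $s_0$. As in the proof of Theorem \ref{main}, we may assume that the volumes are at least some $v>0$, and only finitely many classes occur. For one of them, say $c$, the corresponding part of $B$ still lies in no proper analytic germ at $s_0$. Step (II) gives $s_0\in U(c,v)$, and then Step (I) shows that $U(c,v)$ contains a neighborhood of $s_0$. So the Moishezon locus has an interior point. It is all of $S$, by Theorem \ref{main} applied to linear disks as above.
\end{proof}

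\subsection{Examples for Theorem \ref{main}}

\begin{ex}\label{tori}
\emph{Condition {\rm(D)} cannot be dropped, even if $B$ is dense in a subdisk and both alternatives of {\rm(V)} hold.} Let $X_t=\C^2/\Lambda_t$, where $\Lambda_t$ is generated by $(1,0)$, $(i,0)$, $(0,1)$ and $(t,i)$, with $i=\sqrt{-1}$. In this classical family, $X_t$ is an extension of $E=\C/\Z[i]$ by $E$.

By Poincar\'e reducibility, $X_t$ is projective if and only if it has a complementary subtorus. This means that $(\lambda,1)$ and $(i\lambda,i)$ lie in $\Lambda_t\otimes\Q$ for some $\lambda$, that is, $t\in\Q(i)$. Moishezon tori are projective, so the Moishezon locus is exactly $\Delta\cap\Q(i)$. No fiber is uniruled, and every ample line bundle on a fiber has volume at least $2$.
\end{ex}

\begin{ex}
\emph{The set $B$ must have an accumulation point in $\Delta$.} Let $\Delta$ be the unit disk, and pull back the preceding family and its metrics by a nonconstant Blaschke product $f$. Over $B=f^{-1}(0)$, every fiber is $E\times E$ with the same ample line bundle, so (D) and (V) hold. Here $B$ can be any nonempty finite set, or an infinite Blaschke sequence. Yet only the countably many fibers over $f^{-1}(\Q(i))$ are Moishezon.
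\end{ex}

\end{document}
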